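\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\w{\omega}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\m{\mathfrak{m}}
\def\bX{\mathbf{X}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Non-structured Riesz bases on multi-tiles]{Non-structured Riesz Bases of Exponentials on Unbounded Multi-tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

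\begin{abstract}
Cabrelli and Carbajal proved that a lattice multi-tile $\Omega\subset\R^d$ has a Riesz basis of exponentials if it is {\it admissible}. We show that it is enough to have admissibility at infinity, together with a moment condition on the part of $\Omega$ where admissibility fails. On the line, no moment is needed if $\Omega$ packs outside a bounded set. The result covers multi-tiles for which no finite union of lattice cosets gives a basis, among them the counterexample of Agora, Antezana and Cabrelli. We also prove that, at every level $k\geq2$, the generic multi-tile has no Riesz basis of exponentials of any kind.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question: which lattice multi-tiles $\Omega\subset\R^d$, bounded or not, have a Riesz basis of exponentials when no structure is imposed on the frequencies?

Write $e(s)=e^{2\pi i s}$ and $e_\gamma(x)=e(\langle\gamma,x\rangle)$. For $\Gamma\subset\R^d$, the system $\{e_\gamma:\gamma\in\Gamma\}$ is a {\bf Riesz basis} of $L^2(\Omega)$ with bounds $A,B>0$ if its span is dense and
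\[
A\sum_{\gamma\in\Gamma}|c_\gamma|^2\leq\Big\|\sum_{\gamma\in\Gamma}c_\gamma e_\gamma\Big\|^2_{L^2(\Omega)}\leq B\sum_{\gamma\in\Gamma}|c_\gamma|^2,\qquad c\in\ell^2(\Gamma).
\]
Finite unions of intervals have such bases, by a theorem of G.~Kozma and S.~Nitzan \cite{KN}. The first set without one was found by Kozma, Nitzan and A.~Olevskii \cite{KNO}. Very recently, Z.~Wan \cite{W} and J.~Ortega-Cerd\`a \cite{OC} showed that discs and triangles have none, and D.~G.~Lee \cite{L} did the same for a class of countable unions of intervals.

A large supply of positive examples comes from tilings. Let $\La$ be a full lattice with dual lattice $H$. If $\Omega$ tiles by $\La$, then $H$ gives an orthogonal basis \cite{F}. S.~Grepstad and N.~Lev \cite{GL}, and then M.~Kolountzakis \cite{Ko} with no assumption on the boundary, proved that a bounded set that tiles at level $k$ has a Riesz basis
\begin{equation}\label{structured}
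\{e_{h+a_j}:\ h\in H,\ j=0,\dots,k-1\}.
\end{equation}
Such bases are called {\bf structured}. Kolountzakis asked whether boundedness can be removed. E.~Agora, J.~Antezana and C.~Cabrelli \cite{AAC} found an unbounded $2$-tile of the line with no structured Riesz basis. Cabrelli and D.~Carbajal \cite[Theorem 1.1]{CC} then proved that a structured basis exists if $\Omega$ is {\it $(n,v)$-admissible} for some $n\in\N$ and $v\in H$. This means that the set
\begin{equation}\label{star}
\Omega_*:=\{x\in\Omega:\ x+\la\in\Omega\text{ for some }\la\in\La\setminus\{0\}\text{ with }\langle v,\la\rangle\in n\Z\}
\end{equation}
has measure zero. Later, Cabrelli, K.~Hare and U.~Molter \cite{CHM} used the Bohr topology to characterize the multi-tiles that have a structured Riesz basis. Another characterization, and a relaxation of admissibility, appear in \cite{ACC}.

These works settle the problem for systems of the form \eqref{structured}. They do not decide whether the remaining multi-tiles have some other Riesz basis of exponentials. We show that some do and some do not. To our knowledge, neither fact was known.

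For the positive result we let the shifts $a_j$ depend on $h$. We then need only {\it eventual admissibility} (Definition \ref{ev}), which on the line means that $\Omega$ becomes admissible when a bounded set is removed from it. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be measurable and let $\La\subset\R^d$ be a full lattice. Assume that
\begin{enumerate}
\item[(i)] $\Omega$ is a $k$-tile for $\La$,
\item[(ii)] $\Omega$ is eventually $(n,v)$-admissible for $\La$,
\item[(iii)] either $n=1$, or $\int_{\Omega_*}|\langle v,x\rangle|^{6(k-1)}\,dx<\infty$.
\end{enumerate}
Then there is a bounded family of real numbers $t_j(h)$ such that
\[
\{e_{h+t_j(h)v}:\ h\in H,\ j=0,\dots,k-1\}
\]
is a Riesz basis of $L^2(\Omega)$.
\end{theorem}

Every admissible multi-tile satisfies (ii) and (iii), since $|\Omega_*|=0$. So does the counterexample of \cite{AAC}, and more generally every $k$-tile for $\Z$ that contains $[0,k-1)$, however the rest of the set is placed. Thus the theorem reaches sets outside the class characterized in \cite{CHM}, and the numbers $t_j(h)$ cannot in general be independent of $h$. We select them with the theorem of Marcus, Spielman and Srivastava \cite{MSS}. That theorem has been used before to obtain frames and Riesz sequences of exponentials on unbounded sets \cite{NOU,BV}. Here both properties are needed for the same system.

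Our second result shows that (ii) cannot be dropped, nor replaced by any rate of decay. Let $w\geq1$ be a measurable, locally bounded function on $\R^d$. The $k$-tiles with $\int_\Omega w<\infty$ form a complete metric space under the distance $\int_{\Omega\triangle\Omega'}w$.

\begin{theorem}\label{generic}
Let $d\geq1$ and $k\geq2$. In this space, the sets that have a Riesz basis of exponentials form a meager subset. In particular, there is a $k$-tile $\Omega$ for $\La$, with $\int_\Omega w<\infty$, such that $\{e_\gamma:\gamma\in\Gamma\}$ is not a Riesz basis of $L^2(\Omega)$ for any $\Gamma\subset\R^d$.
\end{theorem}

So the answer to Kolountzakis' question remains negative when all real frequencies are allowed. The proof builds on the stationary method of \cite{OC} and \cite{L}.

Section \ref{Pre} contains the notation, the definition of eventual admissibility with some examples, and the tools we use. In Section \ref{Mul} we prove Theorem \ref{main}. In Section \ref{Non} we obtain a necessary condition for arbitrary frequency sets and deduce Theorem \ref{generic}.

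\section{Preliminaries}\label{Pre}

Both theorems are invariant under linear changes of variables. We therefore assume that $\La=H=\Z^d$, with fundamental domain $D=[0,1)^d$, and keep the two letters to distinguish the roles of the lattices. The Fourier transform is $\hat f(x)=\int f\,e_{-x}$, and $\check\psi$ is the inverse transform of $\psi$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

A Riesz basis with bounds $A,B$ is a frame with the same bounds, and the bounds do not change if we translate $\Omega$ or replace $\Gamma$ by $-\Gamma$. Its frequencies are separated. By the Plancherel--P\'olya inequality, a $\delta$-separated set of frequencies gives a Bessel sequence on every ball, with a bound depending only on $d$, $\delta$ and the radius. See \cite{Y} for background.

\subsection{Multi-tiles}

The {\bf fiber} of a measurable set $\Omega$ at $\w\in D$ is
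\[
\La_\w:=\{\la\in\La:\ \w+\la\in\Omega\}.
\]
We call $\Omega$ a {\bf $k$-tile} for $\La$ if $\#\La_\w=k$ for almost every $\w$. In that case $|\Omega|=k$. There are only countably many possible fibers. Fixing an order on each one, we get a measurable enumeration $\La_\w=\{\la_1(\w),\dots,\la_k(\w)\}$, and
\begin{equation}\label{fiberization}
f\longmapsto\big(f(\w+\la_l(\w))\big)_{l=1}^k
\end{equation}
is a unitary map from $L^2(\Omega)$ onto $L^2(D,\C^k)$.

\subsection{Eventually admissible sets}

Admissibility in \cite{CC} asks that the integers $\langle v,\la\rangle$, $\la\in\La_\w$, be distinct modulo $n$. We ask this only of the large ones.

\begin{definition}\label{ev}
Let $v\in H$ and $n\in\N$. The set $\Omega$ is {\bf eventually $(n,v)$-admissible} for $\La$ if there is $R\geq0$ such that, for almost every $\w\in D$, the integers $\langle v,\la\rangle$, $\la\in\La_\w$, are distinct, and those outside $[-R,R]$ are distinct modulo $n$.
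\end{definition}

For $d=v=n=1$ this says that the integer translates of $\Omega\setminus[-R,R]$ are essentially disjoint for some $R$, that is, $\Omega$ packs outside a bounded set.

\begin{example}
Let $I_j=[1-2^{1-j},1-2^{-j})$, $j\geq1$. The $2$-tile of \cite{AAC}, as presented in \cite{CC}, has fiber $\{0,j\}$ on $I_j$. It is eventually $(1,1)$-admissible. The $2$-tile with fiber $\{0,2j\}$ on $I_{2j}$ and $\{-j,j+1\}$ on $I_{2j-1}$ is not. It is, however, eventually $(2,1)$-admissible and has finite moments of all orders. Theorem \ref{main} applies to both sets.

Neither set has a structured Riesz basis, for any lattice. Suppose that the cosets $a_l+\alpha\Z$, $l=1,\dots,m$, gave one. By the converse theorem in \cite[Section 3]{CC}, the set would be an $m$-tile for $\alpha^{-1}\Z$, so $\alpha=m/2$. By Dirichlet's theorem there are even $j>0$ with all $e(ja_l)$ arbitrarily close to $1$. Let $g$ be supported on the interval where the fiber is $\{0,j\}$. The frame coefficients of $g-g(\cdot-j)$ are those of $g$ multiplied by uniformly small numbers, which contradicts the frame bounds.
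\end{example}

\subsection{Selection of vectors}

We use the following result.

\begin{theorem}[{\cite[Theorem 1.4]{MSS}}]\label{mss}
Let $\eps>0$ and let $u_1,\dots,u_m$ be independent random vectors in $\C^r$, each with finitely many values. If $\sum_i\mathbb E\,u_iu_i^*=I$ and $\mathbb E\|u_i\|^2\leq\eps$ for all $i$, then $\|\sum_iu_iu_i^*\|\leq(1+\sqrt\eps)^2$ with positive probability.
\end{theorem}

A standard compactness argument gives an infinite-dimensional version.

\begin{lemma}\label{select}
Let $\nu$ be a Borel probability measure on a compact interval $J$, let $\cK$ be a Hilbert space, and let $u_h:J\to\cK$, $h\in H$, be continuous. Suppose that $\eps>0$ and that, for all $h\in H$ and $g\in\cK$,
\[
\int_J\|u_h\|^2\,d\nu\leq\eps,\qquad \sum_{h\in H}\int_J|\langle g,u_h\rangle|^2\,d\nu\leq\|g\|^2 .
\]
Then there are $\xi_h\in J$ with $\sum_h|\langle g,u_h(\xi_h)\rangle|^2\leq(1+\sqrt\eps)^2\|g\|^2$ for all $g\in\cK$.
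\end{lemma}

\begin{proof}
Fix a finite set $H_0\subset H$ and a finite-dimensional subspace $\cK_0\subset\cK$, and let $u_h'$ be the projection of $u_h$ on $\cK_0$. By Carath\'eodory's theorem, $\int u_h'u_h'^*\,d\nu$ is also the mean of $u_h'u_h'^*$ for a finitely supported probability measure on $J$. The operator $I-\sum_{h\in H_0}\int u_h'u_h'^*\,d\nu$ on $\cK_0$ is positive, so it is a finite sum of operators $uu^*$ with $\|u\|^2\leq\eps$. Add these constant vectors and apply Theorem \ref{mss}. It follows that the set of $(\xi_h)\in J^H$ such that
\[
\sum_{h\in H_0}|\langle g,u_h(\xi_h)\rangle|^2\leq(1+\sqrt\eps)^2\|g\|^2,\qquad g\in\cK_0,
\]
is nonempty. These sets are closed and decrease as $H_0$ and $\cK_0$ grow. Since $J^H$ is compact, they have a common point.
\end{proof}

\subsection{Invariant means}\label{means}

This subsection is used only in Section \ref{Non}. Let $\cB$ be the $C^*$-algebra of bounded uniformly continuous functions on $\R^d$. An {\bf invariant mean} is a translation invariant state on $\cB$. These form a nonempty, convex, weak$^*$ compact set, and we fix an {\it extreme} point $\m$ of it. By invariance,
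\begin{equation}\label{conv}
\m(\varphi*f)=\m(f)\int\varphi,\qquad f\in\cB,\ \varphi\in L^1(\R^d).
\end{equation}
Let $\cH$ be the Hilbert space obtained from $\cB$ and the form $\m(f\bar g)$ by dividing out null vectors and completing. The translations $U_yf=f(\cdot+y)$ form a strongly continuous unitary group on $\cH$. By Stone's theorem there is a projection-valued measure $P$ on $\R^d$ with $U_y=\int e_y\,dP$. Writing $\psi(P)=\int\psi\,dP$, we have $\psi(P)f=\check\psi*f$ for $\psi\in C_c^\infty(\R^d)$ and $f\in\cB$. Moreover,
\begin{equation}\label{atom}
\ran P(\{x\})=\C\,e_x,\qquad x\in\R^d.
\end{equation}
To see this, regard $\m$ as a probability measure on the Gelfand spectrum of $\cB$, so that $\cH=L^2(\m)$. If $f\in\ran P(\{x\})$, then $e_{-x}f$ is fixed by all $U_y$. Were it not constant, there would be a set of measure strictly between $0$ and $1$ with invariant indicator. The normalized restrictions of $\m$ to that set and to its complement would contradict extremality.

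Now let $\Gamma\subset\R^d$ be separated. For $u\in\ell^\infty(\Gamma)$ there is a number $\m_\Gamma(u)$ such that
\begin{equation}\label{palm}
\m\Big(\sum_{\gamma\in\Gamma}u_\gamma\,\varphi(\cdot-\gamma)\Big)=\m_\Gamma(u)\int\varphi
\end{equation}
for every Schwartz function $\varphi$. This follows by computing the left side for $\varphi_1*\varphi_2$ in two ways with \eqref{conv}. The functional $\m_\Gamma$ is positive. We denote by $W$ the Hilbert space obtained from $\ell^\infty(\Gamma)$ and the form $\m_\Gamma(c\,\overline{c'})$.

\section{Multi-tiles with Riesz bases}\label{Mul}

The system \eqref{structured} is a Riesz basis exactly when the matrices $(e_{a_j}(\w+\la_l))_{j,l}$ have essentially bounded inverses \cite{AAC,CC}. The next proposition says that, on a small set of $\w$, it is enough to invert an {\it average} of such matrices. The structured case corresponds to constant $a_j$, $E=\emptyset$ and $X=0$.

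\begin{proposition}\label{criterion}
Let $\Omega$ be a $k$-tile, let $\nu$ be a Borel probability measure on a compact interval $J$, and let $a_0,\dots,a_{k-1}:J\to\R^d$ be continuous. Put
\[
T(\xi,\w)=\big(e_{a_j(\xi)}(\w+\la_l(\w))\big)_{0\leq j\leq k-1,\ 1\leq l\leq k}.
\]
Let $L(\xi)$ and $G(\w)$ be measurable $k\times k$ matrix functions that are bounded together with their inverses, and such that
\[
X(\xi,\w):=L(\xi)\,T(\xi,\w)\,G(\w)-I
\]
is Lipschitz in $\xi$. Suppose that there are $K\geq1$ and a measurable set $E\subset D$ with the following properties:
\begin{enumerate}
\item[(a)] $|E|\leq10^{-5}k^{-2}K^{-4}$;
\item[(b)] $\int_JX(\xi,\w)\,d\nu(\xi)=0$ and $\int_J\|X(\xi,\w)\|_{HS}^2\,d\nu(\xi)\leq K^2$ for $\w\in E$;
\item[(c)] $\|X\|$ and $|J|\,\|\partial_\xi X\|$ are at most $(64\sqrt k\,K)^{-1}$ a.e.\ on $J\times(D\setminus E)$.
\end{enumerate}
Then there are $\xi_h\in J$ such that $\{e_{h+a_j(\xi_h)}:h\in H,\ 0\leq j\leq k-1\}$ is a Riesz basis of $L^2(\Omega)$.
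\end{proposition}

\begin{proof}
We identify a scalar or vector function $g\in L^2(D)$ with the sequence $(\int_Dg\,e_h)_{h\in H}$, and write $\Pi$ for multiplication by $\chi_E$ and $\Pi'=I-\Pi$. Given points $\xi_h\in J$, define
\[
(\bX g)_h=\int_DX(\xi_h,\w)\,g(\w)\,e_h(\w)\,d\w,\qquad g\in L^2(D,\C^k),
\]
and define $\mathbf T$ in the same way from $T$. Under \eqref{fiberization}, $\mathbf T$ is the map
\[
f\longmapsto\Big(\int_\Omega f\,e_{h+a_j(\xi_h)}\Big)_{h,j},
\]
so we have to make it an isomorphism onto $\ell^2(H,\C^k)$. Since
\[
L(\xi_h)\big(\mathbf T(Gg)\big)_h=(g+\bX g)_h,
\]
it suffices to choose the $\xi_h$ so that $\bX$ is bounded and $I+\bX$ is invertible.

Let $s_0$ be the left endpoint of $J$. We have
\[
X(\xi_h,\w)=X(s_0,\w)+\int_J\chi_{\{s<\xi_h\}}\,\partial_\xi X(s,\w)\,ds .
\]
Parseval's identity, Minkowski's inequality and (c) give, for any choice of the $\xi_h$,
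\begin{equation}\label{off}
\|\bX\Pi'\|\leq(32\sqrt k\,K)^{-1}.
\end{equation}
This finishes the proof if $|E|=0$.

Otherwise, let $\cK=L^2(E)\oplus L^2(E,\C^{k\times k})$, with the Hilbert--Schmidt norm on matrices, and define $u_h(\xi)\in\cK$ by
\[
\langle(g_0,\Phi),u_h(\xi)\rangle=\int_E\Big(g_0(\w)+\frac1K\sum_{j,l}X_{jl}(\xi,\w)\Phi_{jl}(\w)\Big)e_h(\w)\,d\w .
\]
By (b), $\int\|u_h\|^2d\nu\leq\eps:=2|E|$. By Parseval's identity,
\[
\sum_h\int_J|\langle(g_0,\Phi),u_h\rangle|^2d\nu
=\int_E\int_J\Big|g_0+\frac1K\sum_{j,l}X_{jl}\Phi_{jl}\Big|^2d\nu\,d\w\leq\|g_0\|^2+\|\Phi\|^2,
\]
because the cross term has mean zero. Choose the $\xi_h$ by Lemma \ref{select}, and let $Z\Phi\in L^2(D)$ be the function with coefficients $\langle(0,\Phi),u_h(\xi_h)\rangle$. With $\kappa=2\sqrt\eps+\eps\leq3\sqrt\eps\leq3$, we get
\[
\|g_0+Z\Phi\|^2\leq(1+\kappa)\big(\|g_0\|^2+\|\Phi\|^2\big).
\]
The choice $g_0=0$ gives $\|Z\|\leq2$. The choice $g_0=\kappa^{-1}\Pi Z\Phi$ gives
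\[
\|\Pi Z\|^2\leq\kappa(1+\kappa)\leq17\,|E|^{1/2}.
\]
For $g$ supported in $E$, the $j$-th component of $\bX g$ is $KZ\Phi$, where $\Phi$ has $g$ as its $j$-th row and zeros elsewhere. Hence, by (a),
\begin{equation}\label{on}
\|\bX\Pi\|\leq2\sqrt k\,K,\qquad\|\Pi\bX\Pi\|^2\leq17\,kK^2|E|^{1/2}\leq\tfrac1{16}.
\end{equation}

Finally, let $\theta=(8\sqrt k\,K)^{-1}$ and $\Theta=\Pi+\theta\Pi'$. Then
\[
\Theta\bX\Theta^{-1}=\Pi\bX\Pi+\theta\,\Pi'\bX\Pi+\theta^{-1}\Theta\bX\Pi'.
\]
By \eqref{off} and \eqref{on}, each of the three terms has norm at most $1/4$. Therefore $I+\bX$ is invertible.
\end{proof}

We will apply the proposition to shifts that vary on a small scale $\tau$. The point is to get (b) with a constant $K$ independent of $\tau$. We can then fix $E$ first and obtain (c) by letting $\tau\to0$.

\begin{proof}[Proof of Theorem \ref{main}]
For $k=1$ take $t_0=0$. Let $k\geq2$, so that $v\neq0$, and discard the null set of exceptional $\w$. Put $x_l=x_l(\w)=\langle v,\w+\la_l(\w)\rangle$. By (ii), the differences $x_l-x_{l'}$, $l\neq l'$, are nonzero integers. Call the index $l$ {\it inner} if $|\langle v,\la_l\rangle|\leq R$, and {\it outer} otherwise. For inner indices,
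\[
|x_l|\leq R':=R+\sup_{\w\in D}|\langle v,\w\rangle|.
\]

\medskip
\noindent{\it Case 1: $n=1$.} There is at most one outer index, so we may order each fiber so that $1,\dots,r$ are inner, where $r=k-1$. In this case $c$ and $C$ denote positive constants that depend only on $k$ and $R'$.

Integration by parts and induction on $r$ give
\[
\int_0^\infty\big(e(s\xi)-1\big)^re^{-\xi}\,d\xi=\prod_{j=1}^r\frac{2\pi ijs}{1-2\pi ijs},\qquad s\in\R .
\]
The product has modulus at least $2^{-r}\min(1,|s|)^r$. On the other hand, $|e(s\xi)-1|\leq2\pi(1+\xi)\min(1,|s|)$. So there is a compact interval $J\subset(0,\infty)$, depending only on $k$, such that
\begin{equation}\label{gamma}
\Big|\int_J\big(e(s\xi)-1\big)^re^{-\xi}\,d\xi\Big|\geq2^{-r-1}\min(1,|s|)^r,\qquad s\in\R .
\end{equation}
Let $\nu$ be the probability measure on $J$ with density proportional to $\xi^re^{-\xi}$.

For $\tau>0$ take $a_j(\xi)=j\tau\xi v$, so that $T=(e(\tau\xi x_l)^j)_{j,l}$. Define
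\[
y(\xi,x)=\frac{e(\tau\xi x)-1}{2\pi i\tau\xi}=\int_0^xe(\tau\xi u)\,du,\qquad q(x)=\int_Jy(\xi,x)^r\,d\nu(\xi).
\]
By the binomial formula there is an invertible triangular matrix $L(\xi)$, smooth in $\xi\in J$, with $LT=(y(\xi,x_l)^j)_{j,l}$. The two expressions for $y$ and \eqref{gamma} give
\begin{gather}
|y(\xi,x)-x|+|\partial_\xi y(\xi,x)|\leq C\tau x^2,\label{near}\\
|y(\xi,x)|\leq C\min(|x|,\tau^{-1}),\qquad|q(x)|\geq c\min(|x|,\tau^{-1})^r.\label{far}
\end{gather}

Let $\rho\geq\max(1,R')$, $\tau\leq1/\rho$ and $E=\{\w:|x_k(\w)|>\rho\}$. For $\w\in E$, let $Y(\xi,\w)$ be the matrix $LT$ with its last column divided by $q(x_k)$, and let $M(\w)=\int_JY\,d\nu$. By \eqref{far}, $\|Y\|\leq C$. By \eqref{near} and \eqref{far}, $M$ is within $C/\rho$ of
\[
\begin{pmatrix}
1&\cdots&1&0\\
\vdots&&\vdots&\vdots\\
x_1^{r-1}&\cdots&x_r^{r-1}&0\\
x_1^{r}&\cdots&x_r^{r}&1
\end{pmatrix}.
\]
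This matrix has entries bounded by $C$ and determinant of modulus at least $1$. Hence $\|M^{-1}\|\leq C$ for all large $\rho$. On $E$ we take
\[
G=\operatorname{diag}\big(1,\dots,1,1/q(x_k)\big)\,M^{-1}.
\]
For fixed $\tau$, both $G$ and $G^{-1}$ are bounded. Since $X=YM^{-1}-I$, condition (b) holds with a constant $K$ independent of $\rho$ and $\tau$. We now fix $\rho$ so large that (a) holds as well.

For $\w\notin E$, all $|x_l|\leq\rho$. The Vandermonde matrix $(x_l^j)_{j,l}$ and its inverse are then bounded in terms of $k$ and $\rho$, and we let $G$ be this inverse. By \eqref{near}, $X$ and $\partial_\xi X$ tend to $0$ uniformly on $J\times(D\setminus E)$ as $\tau\to0$. So (c) holds for small $\tau$, and Proposition \ref{criterion} gives the result with $t_j(h)=j\tau\xi_h$.

\medskip
\noindent{\it Case 2: the integral in {\rm(iii)} is finite.} Let $N>\max(2R,3)$ be a multiple of $n$, and put $z_l=e(x_l/N)$. The $z_l$ with $l$ inner are distinct, and so are the $z_l$ with $l$ outer. We call an outer index $l$ {\it repeated} if $z_l=z_{l'}$ for an inner index $l'$, which is then unique. Let $E_N$ be the set of $\w$ that have a repeated index. If $l$ is repeated, then $\w+\la_l\in\Omega_*$ and $|x_l|\geq N-R'$. Therefore
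\begin{equation}\label{EN}
|E_N|\leq\big|\{x\in\Omega_*:|\langle v,x\rangle|\geq N-R'\}\big|=o\big(N^{-6(k-1)}\big),\qquad N\to\infty.
\end{equation}

Put $\zeta_l=z_l/2$ if $l$ is repeated and $\zeta_l=z_l$ otherwise, and let $V(\w)=(\zeta_l^j)_{j,l}$. The points $\zeta_l$ lie in the closed unit disc at mutual distances at least $2/N$. So the coefficients of each of their Lagrange polynomials have $\ell^1$ norm at most $N^{k-1}$, and
\begin{equation}\label{vand}
\|V^{-1}\|\leq\sqrt k\,N^{k-1}.
\end{equation}

We will produce $V$, up to a small error, as an average. Let $\nu$ be Lebesgue measure on $J=[0,1]$, let $L=I$, and define
\begin{gather*}
p=\big(4k^{3/2}N^{k-1}\big)^{-1},\qquad p_j=2^{-j}p,\\
\beta_j(\xi)=\max(0,1-\xi/p_j),\qquad a_j(\xi)=\Big(\frac jN+\tau\beta_j(\xi)\Big)v .
\end{gather*}
Then $T_{jl}=z_l^j\,e(\tau\beta_j(\xi)x_l)$ and, with $\phi(s)=\int_0^1e(sb)\,db$,
\begin{equation}\label{meanT}
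\int_JT_{jl}\,d\nu=z_l^j\big(1-p_j+p_j\,\phi(\tau x_l)\big).
\end{equation}
There are absolute constants $c_0,c_1\in(0,1)$ such that
\begin{equation}\label{phi}
|\phi(s)-\phi(s')|\geq c_0\min(1,|s-s'|),\qquad s\in\R,\ |s'|\leq c_1 .
\end{equation}
Indeed, $\phi'(0)=\pi i$, so $\operatorname{Im}\phi'\geq1$ on an interval around $0$. Outside this interval $|\phi|$ is bounded by a constant smaller than $1$, while $\phi(s')\to1$ as $s'\to0$.

Let $0<\tau\leq\min(1,c_1/R')$. For each repeated $l$, put $d_l=\phi(\tau x_l)-\phi(\tau x_{l'})$. In the matrix $T$, subtract column $l'$ from column $l$ and divide the result by $p\,d_l$. Doing this for all repeated $l$ gives a matrix $Y=T\,G_1(\w)$. Since $c_0\tau\leq|d_l|\leq2$, both $G_1$ and $G_1^{-1}$ are bounded for fixed $N$ and $\tau$.

Let $M(\w)=\int_JY\,d\nu$. If $l$ is repeated, \eqref{meanT} gives $M_{jl}=z_l^jp_j/p=\zeta_l^j$. If not, it gives $|M_{jl}-\zeta_l^j|\leq2p$. Thus $\|M-V\|\leq2kp$, and \eqref{vand} and the choice of $p$ yield
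\[
\|M^{-1}\|\leq2\sqrt k\,N^{k-1}.
\]
The entries of $Y$ in a repeated column vanish for $\xi\geq p$, and by \eqref{phi} their modulus is at most $2\pi/(c_0p)$. All other entries have modulus $1$. Hence
\[
\int_J\|Y-M\|_{HS}^2\,d\nu\leq\int_J\|Y\|_{HS}^2\,d\nu\leq\frac{(2\pi k)^2}{c_0^2\,p}.
\]
Consequently, for every $\w$, the matrix $(Y-M)M^{-1}$ has mean zero and
\[
\int_J\|(Y-M)M^{-1}\|_{HS}^2\,d\nu\leq K^2:=C_kN^{3(k-1)},
\]
where $C_k\geq1$ depends only on $k$.

We choose the parameters in the order $N,\rho,\tau$. By \eqref{EN} we can fix $N$ with
\begin{equation}\label{suff}
|E_N|<10^{-5}k^{-2}C_k^{-2}N^{-6(k-1)}.
\end{equation}
Next we fix $\rho$ so large that $E=E_N\cup\{\w:\max_l|x_l|>\rho\}$ satisfies (a). On $E$ we take $G=G_1M^{-1}$, so that $X=(Y-M)M^{-1}$ and (b) holds. Outside $E$ there are no repeated indices, and we take $G=V^{-1}$, so that $X=(T-V)V^{-1}$. There the entries of $T-V$ and their derivatives in $\xi$ are bounded by $2\pi\tau\rho/p_{k-1}$. So (c) holds for small $\tau$, and Proposition \ref{criterion} gives the result with $t_j(h)=j/N+\tau\beta_j(\xi_h)$.
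\end{proof}

\begin{remark}\label{oneN}
The moment condition was used only to find one multiple $N>\max(2R,3)$ of $n$ that satisfies \eqref{suff}. We do not know whether (iii) can be removed altogether.
\end{remark}

\section{Multi-tiles without Riesz bases}\label{Non}

Admissibility and eventual admissibility restrict which subsets of $\La$ may occur as fibers. In this section we find a condition that every such restriction must satisfy if it is to guarantee a Riesz basis.

\begin{definition}
Let $\cF$ be a nonempty family of $k$-element subsets of $\La$, and let $w\geq1$ be measurable and locally bounded. We denote by $\cX(\cF)$ the space of $k$-tiles $\Omega$, modulo null sets, such that $\La_\w\in\cF$ for almost every $\w$ and $\int_\Omega w<\infty$. The distance between $\Omega$ and $\Omega'$ is $\int_{\Omega\triangle\Omega'}w$.
\end{definition}

This space is complete. Indeed, the indicators of a Cauchy sequence $\Omega_i$ converge in $L^1(w)$ to some $\chi_\Omega$. Along a subsequence, $\sum_i|\Omega_i\triangle\Omega|<\infty$, so for almost every $\w$ the fibers of $\Omega_i$ and $\Omega$ eventually agree.

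Call a tile {\bf elementary} if its fiber is constant on each half-open cube of some dyadic grid of $D$. Elementary tiles are dense in $\cX(\cF)$. To approximate a given tile, first replace the fibers outside a large finite subfamily by one fixed member of $\cF$, and then approximate the resulting finite partition of $D$ by unions of dyadic cubes.

\begin{theorem}\label{necessary}
Suppose that the sets having a Riesz basis of exponentials are not meager in $\cX(\cF)$. Then there are complex Borel measures $\mu_1,\dots,\mu_k$ on $\R^d/H$ such that
\begin{equation}\label{det}
\inf_{F\in\cF}\Big|\det\Big(\int e_\la\,d\mu_j\Big)_{1\leq j\leq k,\ \la\in F}\Big|>0 .
\end{equation}
\end{theorem}

When the $\mu_j$ are point masses, \eqref{det} is the condition for one structured system to be a Riesz basis on all the tiles in $\cX(\cF)$.

For $m\in\N$, let $\cX_m\subset\cX(\cF)$ consist of the sets that have a Riesz basis of exponentials with bounds $1/m$ and $m$. We begin with an application of Beurling's weak limits.

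\begin{lemma}\label{closed}
The set $\cX_m$ is closed.
\end{lemma}

\begin{proof}
Let $\Omega_i\to\Omega$, where $\Omega_i\in\cX_m$ has frequency set $\Gamma_i$. For distinct $\gamma,\gamma'\in\Gamma_i$ we have $\int_{\Omega_i}|e_{\gamma-\gamma'}-1|^2\geq2/m$. Since $\chi_{\Omega_i}$ converges in $L^1$, the integrals $\int_{\Omega_i}|e_y-1|^2$ tend to $0$ with $y$, uniformly in $i$. So the $\Gamma_i$ are $\delta$-separated for a common $\delta>0$. After passing to a subsequence, their counting measures converge vaguely to that of a $\delta$-separated set $\Gamma$. The Riesz inequalities for finite sums pass to the limit by dominated convergence.

It remains to prove completeness. Let $f\in L^2(\Omega)$ have bounded support and put $f_i=f\chi_{\Omega_i}$, so that $f_i\to f$ in $L^2$. For $g\in C_c^\infty(\R^d)$ we have $\sum_{\Gamma_i}|\hat g|^2\to\sum_\Gamma|\hat g|^2$. Approximating $f$ by such $g$, supported in a fixed ball, and using the uniform Bessel bound on that ball, we obtain
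\[
\sum_{\gamma\in\Gamma}|\hat f(\gamma)|^2=\lim_i\sum_{\gamma\in\Gamma_i}|\hat f_i(\gamma)|^2\geq\frac1m\|f\|^2 .
\]
By the upper Riesz bound, the left side is continuous on $L^2(\Omega)$. So the inequality holds for all $f\in L^2(\Omega)$.
\end{proof}

Next we transfer a Riesz basis to the spaces $\cH$ and $W$ of Subsection \ref{means}. Passing to a stationary space and taking limits of spectral projections there is the idea of Ortega-Cerd\`a \cite{OC}. Approaching an accumulation point of intervals from one side is taken from Lee \cite{L}. In both papers the contradiction comes from two strictly nested limit projections. This does not happen for the tiles below, where each point that leaves a fiber is replaced by another. Instead we use \eqref{atom} to compare all the fibers inside one $k$-dimensional space.

For a separated set $\Gamma$, a real function $\psi\in C_c^\infty(\R^d)$ and $c\in\ell^\infty(\Gamma)$, put
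\[
S_\psi c=\sum_{\gamma\in\Gamma}c_\gamma\,\check\psi(\cdot-\gamma)\in\cB .
\]

\begin{lemma}\label{transfer}
The map $S_\psi$ extends to a bounded operator from $W$ to $\cH$, and $S_\psi^*f=(\check\psi*f)|_\Gamma$ for $f\in\cB$. If $\{e_\gamma:\gamma\in\Gamma\}$ is a Riesz basis of $L^2(\Delta)$ with bounds $A,B$, then:
\begin{enumerate}
\item[(i)] if $\psi^2\geq\chi_\Delta$, then $\|S_\psi c\|_\cH^2\geq A\|c\|_W^2$ for all $c\in W$;
\item[(ii)] if $\psi$ is supported in the interior of $\Delta$ and $f=\check\psi*g$ with $g\in\cB$, then $A\|f\|_\cH^2\leq\|f|_\Gamma\|_W^2\leq B\|f\|_\cH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\theta$ with $\|\theta\|_2=1$ and $\hat\theta$ of compact support, and let $\theta_\eps(x)=\eps^{d/2}\theta(\eps x)$ for $0<\eps\leq1$. For $c\in\ell^\infty(\Gamma)$ and $y\in\R^d$, put
\[
g_y=\sum_\gamma\theta_\eps(\gamma-y)\,c_\gamma\,\check\psi(\cdot-\gamma),\qquad b(y)=\sum_\gamma|\theta_\eps(\gamma-y)\,c_\gamma|^2 .
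\]
Then $\hat g_y=\psi\sum_\gamma\theta_\eps(\gamma-y)c_\gamma e_{-\gamma}$. Hence $\|g_y\|_2^2\leq C_\psi\,b(y)$, and under the hypothesis of (i) also $\|g_y\|_2^2\geq A\,b(y)$. By the mean value theorem,
\[
|\theta_\eps(\gamma-y)-\theta_\eps(x-y)|\leq C\eps^{1+d/2}(1+|x-\gamma|)^{d+1}(1+\eps|x-y|)^{-d}.
\]
Since $\check\psi$ decays rapidly, it follows that $\|g_y-\theta_\eps(\cdot-y)S_\psi c\|_2=O(\eps)$. Therefore
\[
\|g_y\|_2^2=\int|\theta_\eps(x-y)|^2\,|S_\psi c(x)|^2\,dx+O(\eps),
\]
uniformly in $y$. By \eqref{conv} the last integral, as a function of $y$, has mean $\|S_\psi c\|_\cH^2$. By \eqref{palm}, $\m(b)=\|c\|_W^2$. Letting $\eps\to0$ gives the boundedness of $S_\psi$ and (i).

In (ii), for small $\eps$ the Fourier transform of $\theta_\eps(\cdot-y)f\in L^2(\R^d)$ is supported in $\Delta$. So $\sum_\gamma|\theta_\eps(\gamma-y)f(\gamma)|^2$ lies between $A$ and $B$ times $\|\theta_\eps(\cdot-y)f\|_2^2$. Taking the mean in $y$ gives (ii).

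To compute the adjoint, take $\varphi\in C_c^\infty(\R^d)$ with integral $1$. With $\m$ acting in the variable $x$, invariance gives
\begin{align*}
\langle S_\psi c,f\rangle_\cH
&=\int\m\Big(\sum_\gamma c_\gamma\,\varphi(x-y-\gamma)\,\check\psi(x-\gamma)\,\overline{f(x)}\Big)dy\\
&=\int\m\Big(\sum_\gamma c_\gamma\,\varphi(x-\gamma)\,\check\psi(x+y-\gamma)\,\overline{f(x+y)}\Big)dy\\
&=\m\Big(\sum_\gamma c_\gamma\,\overline{(\check\psi*f)(\gamma)}\,\varphi(x-\gamma)\Big)=\langle c,(\check\psi*f)|_\Gamma\rangle_W .
\end{align*}
The mean commutes with the integrals because the sums are continuous $\cB$-valued functions of $y$ with rapidly decreasing norm.
\end{proof}

\begin{proposition}\label{local}
Let $\Omega$ be a bounded Borel set with $|\partial\Omega|=0$ that has a Riesz basis of exponentials with bounds $A,B$. Let $\cG$ be a nonempty family of $k$-element subsets of $\La$, and let $\Sigma\subset\R^d\setminus\La$. Suppose that for each $F\in\cG$ there is a sequence of sets $Q_i\subset D$ of positive measure such that
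\begin{equation}\label{limit}
\chi_{\Omega-t_i}\to\chi_{\Sigma\cup F}\quad\text{at every point, for every choice of }t_i\in Q_i .
\end{equation}
Then there are measures $\mu_1,\dots,\mu_k$ on $\R^d/H$, of total variation at most $\sqrt B$, for which the determinant in \eqref{det} has modulus at least $A^{k/2}$ for all $F\in\cG$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the frequency set. Fix a real $\psi_0\in C_c^\infty(\R^d)$ equal to $1$ on $\overline\Omega-D$, and put $S=S_{\psi_0}$. Let $t\in D$. We apply Lemma \ref{transfer} with $\Delta=\Omega-t$. Since $\psi(P)S=S_{\psi\psi_0}$, letting $\psi$ decrease to the indicator of $\overline\Omega-t$ in (i) gives
\begin{equation}\label{closure}
\|P(\overline\Omega-t)Sc\|^2\geq A\|c\|^2,\qquad c\in W.
\end{equation}
Let $\Omega^\circ$ be the interior of $\Omega$. The functions $f$ in (ii) are dense in $\ran P(\Omega^\circ-t)$ and satisfy $S^*f=f|_\Gamma$. So
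\begin{equation}\label{interior}
A\|f\|^2\leq\|S^*f\|^2\leq B\|f\|^2
\end{equation}
for all $f\in\ran P(\Omega^\circ-t)$.

Fix $F\in\cG$ and $u\in\cH$. By Fubini's theorem, the finite measure $\|P(\cdot)u\|^2$ gives no mass to $\partial\Omega-t$ for almost every $t$. Choose $t_i\in Q_i$ with this property. By \eqref{limit} and dominated convergence,
\[
P(\Omega^\circ-t_i)u=P(\overline\Omega-t_i)u\longrightarrow P(\Sigma\cup F)u .
\]
It follows that \eqref{interior} holds for all $f\in\ran P(\Sigma\cup F)$. Taking $u=Sc$ and using \eqref{closure}, we also see that $P(\Sigma\cup F)S$ is injective. Thus
\begin{equation}\label{iso}
S^*:\ran P(\Sigma\cup F)\longrightarrow W
\end{equation}
is bounded below and has injective adjoint, so it is an isomorphism.

By \eqref{atom}, $\ran P(\Sigma\cup F)$ is the orthogonal sum of $\ran P(\Sigma)$ and the span of the $k$ orthonormal vectors $e_\la$, $\la\in F$. Hence $W_1=S^*(\ran P(\Sigma))$ is a closed subspace of codimension $k$ in $W$. This subspace does not depend on $F$. Let $c_1,\dots,c_k$ be an orthonormal basis of $W_1^\perp$. For $f=\sum_{\la\in F}\alpha_\la e_\la$ we have $S^*f=f|_\Gamma$, and by \eqref{interior},
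\begin{equation}\label{sing}
\sum_{j=1}^k|\langle f|_\Gamma,c_j\rangle_W|^2=\inf_{g\in\ran P(\Sigma)}\|S^*(f-g)\|^2\geq A\sum_{\la\in F}|\alpha_\la|^2 .
\end{equation}

For a continuous $H$-periodic function $f$ we have $\|f|_\Gamma\|_W\leq\|f\|_\infty\|1\|_W$. Also, $\|1\|_W=\|S^*e_\la\|\leq\sqrt B$ for $\la\in F$. So the formula $\int f\,d\mu_j=\langle f|_\Gamma,c_j\rangle_W$ defines a measure on $\R^d/H$ of total variation at most $\sqrt B$. By \eqref{sing}, all singular values of the matrix in \eqref{det} are at least $\sqrt A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
By the hypothesis and Lemma \ref{closed}, some $\cX_m$ contains an open ball. Take an elementary tile $\Omega_0$ in this ball, and let $x_0\in D$ be the center of a cube on which its fiber is constant. Fix a finite nonempty family $\cG\subset\cF$ and a sequence $(F_i)$ in $\cG$ in which each member of $\cG$ occurs infinitely often. For large $i_0$, the cubes
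\[
Q_i=x_0+2^{-i}(1,\dots,1)+[0,4^{-i})^d,\qquad i\geq i_0,
\]
are disjoint and lie in that cube. Let $\Omega$ be the tile with fiber $F_i$ on $Q_i$ and with the fibers of $\Omega_0$ elsewhere. It is bounded, and $|\partial\Omega|=0$. Since $\cG$ is finite and $w$ is locally bounded, $\Omega$ lies in our ball if $i_0$ is large. Thus $\Omega\in\cX_m$.

Let $t_i\in Q_i$. If $y\in\La$, then $y+t_i\in\Omega$ exactly when $y\in F_i$. If $y\notin\La$, a neighborhood of $y+x_0$ meets only finitely many of the cubes $Q_i+\la$. In that neighborhood, $\Omega$ agrees with a finite union of boxes of the form $\prod_s[\alpha_s,\beta_s)$. Since $t_i\to x_0$ from above in every coordinate, $\chi_\Omega(y+t_i)=\chi_\Omega(y+x_0)$ for large $i$. So \eqref{limit} holds along the subsequence where $F_i=F$, with $\Sigma=(\Omega-x_0)\setminus\La$.

Proposition \ref{local} gives $k$ measures of total variation at most $\sqrt m$ whose determinants have modulus at least $m^{-k/2}$ on $\cG$. Let $\cG$ increase to the countable family $\cF$. A weak$^*$ limit point of these measures satisfies \eqref{det}.
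\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $\la_0\in\La\setminus\{0\}$ and consider the $k$-element sets
\begin{equation}\label{sym}
F^{(j)}=\{i\la_0:\ 0\leq i\leq k-3\}\cup\{-j\la_0,\,j\la_0\},\qquad j\geq k-1 .
\end{equation}
We show that \eqref{det} fails for any family that contains $F^{(j)}$ for all large $j$. Theorem \ref{necessary}, applied to the family of all $k$-element sets, and Baire's theorem then finish the proof.

Given $\mu_1,\dots,\mu_k$, let $\sigma_l$ be the image of $\mu_l$ on $\R/\Z$ under $x\mapsto\langle\la_0,x\rangle$. Let $\eps>0$. Choose a finite set of points that carries all but $\eps$ of the total variation of the discrete part of each $\sigma_l$. The integers $j>0$ such that $|e(js)-1|<\eps$ at all these points $s$ form a Bohr set, so they have positive lower density. By Wiener's lemma, the continuous parts of the $\sigma_l$ have Fourier coefficients smaller than $\eps$ at $\pm j$ for all $j$ outside a set of density zero. Hence there are arbitrarily large $j$ with
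\[
\Big|\int e_{j\la_0}\,d\mu_l-\int e_{-j\la_0}\,d\mu_l\Big|\leq(4+2\|\mu_l\|)\,\eps,\qquad l=1,\dots,k .
\]
The matrices in \eqref{det} have uniformly bounded entries, and for these $F^{(j)}$ two columns are arbitrarily close. So the infimum is $0$.
\end{proof}

\begin{remark}
On the line, {\it every} $2$-tile with fibers of the form $\{0,j\}$ has a Riesz basis of exponentials, while the generic $2$-tile with fibers of the form $\{-j,j\}$ has none. More generally, by \eqref{sym} the case $n=1$ of Theorem \ref{main} is sharp at every level $k\geq2$: one point of each fiber may be placed arbitrarily, but two may not. The fibers $\{-j,j\}$ also show that admissibility on each half-line separately is not enough.
\end{remark}

\begin{remark}
Suppose that all the members of $\cF$ satisfy Definition \ref{ev} with the same $n$, $v$ and $R$. For each $N$, condition \eqref{suff} defines an open subset of $\cX(\cF)$, and every bounded tile satisfies it for large $N$. By Remark \ref{oneN}, the tiles with a Riesz basis of exponentials then contain an open dense subset of $\cX(\cF)$. This holds even for $w=1$, where no moment is assumed.
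\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC} Agora, E., Antezana, J., Cabrelli, C., Multi-tiling sets, Riesz bases, and sampling near the critical density in LCA groups. Adv. Math. 285 (2015), 454--477.

\bibitem{ACC} Agora, E., Antezana, J., Carbajal, D., Variations on two Cabrelli's works. Preprint (2026), arXiv:2601.05422.

\bibitem{BV} Bownik, M., van Velthoven, J. T., Riesz sequences near the critical density. Preprint (2026), arXiv:2609.21589.

\bibitem{CC} Cabrelli, C., Carbajal, D., Riesz bases of exponentials on unbounded multi-tiles. Proc. Amer. Math. Soc. 146 (2018), no. 5, 1991--2004.

\bibitem{CHM} Cabrelli, C., Hare, K. E., Molter, U., Riesz bases of exponentials and the Bohr topology. Proc. Amer. Math. Soc. 149 (2021), no. 5, 2121--2131.

\bibitem{F} Fuglede, B., Commuting self-adjoint partial differential operators and a group theoretic problem. J. Funct. Anal. 16 (1974), 101--121.

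\bibitem{GL} Grepstad, S., Lev, N., Multi-tiling and Riesz bases. Adv. Math. 252 (2014), 1--6.

\bibitem{Ko} Kolountzakis, M., Multiple lattice tiles and Riesz bases of exponentials. Proc. Amer. Math. Soc. 143 (2015), no. 2, 741--747.

\bibitem{KN} Kozma, G., Nitzan, S., Combining Riesz bases. Invent. Math. 199 (2015), no. 1, 267--285.

\bibitem{KNO} Kozma, G., Nitzan, S., Olevskii, A., A set with no Riesz basis of exponentials. Rev. Mat. Iberoam. 39 (2023), no. 6, 2007--2016.

\bibitem{L} Lee, D. G., Countable unions of intervals without Riesz spectra. Preprint (2026), arXiv:2610.40400.

\bibitem{MSS} Marcus, A. W., Spielman, D. A., Srivastava, N., Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. Ann. of Math. (2) 182 (2015), no. 1, 327--350.

\bibitem{NOU} Nitzan, S., Olevskii, A., Ulanovskii, A., Exponential frames on unbounded sets. Proc. Amer. Math. Soc. 144 (2016), no. 1, 109--118.

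\bibitem{OC} Ortega-Cerd\`a, J., There are no Riesz bases of exponentials in balls and triangles. Preprint (2026), arXiv:2609.18426.

\bibitem{W} Wan, Z., Sets with no Riesz bases of exponentials. Preprint (2026), arXiv:2609.16674.

\bibitem{Y} Young, R. M., An introduction to nonharmonic Fourier series. Revised first edition. Academic Press, San Diego, 2001.

\end{thebibliography}
\end{document}
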